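# Large deviations for damped wave equations with variable friction: arbitrary scalings and the sharp threshold for the energy norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a stochastic wave equation with state-dependent friction, mass $\mu$ and noise intensity $\sqrt\varepsilon$. Cerrai and Xie proved a large deviation principle (LDP) in $C([0,T];L^m)$ when $\varepsilon=\mu$, allowing polynomial nonlinearities only in dimension one. We prove the LDP as $(\varepsilon,\mu)\to0$ with no relation between the parameters, in every dimension, for defocusing nonlinearities of any polynomial degree, and in $C([0,T];H^s)\cap L^2(0,T;H^1)$ for all $s<1$. If $\varepsilon\log(1/\mu)$ stays bounded, the LDP holds in the energy norm, uniformly in time. This condition cannot be weakened, even for linear equations.

## 1. Introduction and results

Let $\mathcal O\subset\mathbb R^d$ be bounded and open, and let $W=(W_j)_{j\ge1}$ be independent Brownian motions. On $[0,T]$ consider
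$$
\mu\,\partial_t^2u=\Delta u-\gamma(u)\partial_tu+f(x,u)+\sqrt\varepsilon\sum_j\sigma_j(x,u)\dot W_j, \tag{1}
$$
with Dirichlet boundary conditions and initial data $(u_0,v_0)$.

### Previous results

To my knowledge, the best result on the joint small mass and small noise limit is that of Cerrai and Xie [7, Theorem 3.1]. They take $\varepsilon=\mu$, $\gamma\in C_b^1$ and a smooth domain. Either $f$ is globally Lipschitz, or $d=1$ and $f$ is of Klein–Gordon type. They prove the LDP in $C([0,T];L^m)$ for $m<2d/(d-2)_+$.

Earlier, Lv and Roberts [11] proved an LDP in $C([0,T];L^2)$ for constant friction, smooth additive noise, cubic $f$, $d\le3$, and $\varepsilon$ a power of $\mu$. Cerrai and Freidlin [4] treated variable friction in finite dimensions with $\mu=\varepsilon^2$. Cerrai and Salins [5] studied iterated limits through quasipotentials, for constant friction. The variable-friction results in [3, 6, 10] concern the small mass limit at fixed noise intensity.

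### Setting

We assume the following, for some $p\ge2$ and $L,c_0>0$.

* **(H1)** $\gamma$ is continuous and $0<\gamma_0\le\gamma\le\gamma_1$.
* **(H2)** $f$ is measurable, $|f(x,0)|\le L$, the map $r\mapsto f(x,r)-Lr$ is nonincreasing, and
$$|f(x,r)-f(x,r')|\le L(1+|r|+|r'|)^{p-2}|r-r'|,\qquad rf(x,r)\le L(1+r^2)-c_0|r|^p.$$
* **(H3)** $\sigma:\mathcal O\times\mathbb R\to\ell^2$ is measurable, $L$-Lipschitz in its second variable, and $|\sigma(x,0)|\le L$.

There is no relation between $p$ and $d$. Both settings of [7] are included: take $p=2$ for Lipschitz $f$, and $p=\theta+1$ for their growth exponent $\theta$. The nonlinearity $u-|u|^{p-2}u$ is included in every dimension.

Let $H=L^2(\mathcal O)$, with norm $\|\cdot\|$. We view $\sigma(u)$ as an operator $\ell^2\to H$ and also write $\|\cdot\|$ for the Hilbert–Schmidt norm. Put $H^s=D((-\Delta)^{s/2})$, so that $H^1=H_0^1(\mathcal O)$. The energy space is $V=H^1\cap L^p$, in which $C_c^\infty(\mathcal O)$ is dense. Fix $(u_0,v_0)\in V\times H$.

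Write $f=f_0-F'$, where $f_0(x,r)=Lr+f(x,0)$, $F'=\partial_rF$ and $F(x,0)=0$. By (H2), $F(x,\cdot)$ is convex and nonnegative, and $c|r|^p-C\le F\le C(1+|r|^p)$. Define
$$\Phi(u)=\tfrac12\|\nabla u\|^2+\int_{\mathcal O}F(x,u)\,dx,\qquad A(u)=\Phi'(u)=-\Delta u+F'(u).$$
The map $A:V\to V^*$ is Lipschitz on bounded sets.

**Definition.** An *energy solution* is an adapted process $(u,v)$, on some stochastic basis carrying $W$, with the following properties. Its paths are weakly continuous in $V\times H$, start at $(u_0,v_0)$, and satisfy
$$du=v\,dt,\qquad \mu\,dv=[f_0(u)-A(u)-\gamma(u)v]\,dt+\sqrt\varepsilon\,\sigma(u)\,dW\quad\text{in }V^*. \tag{2}$$
Moreover, with $E=\frac\mu2\|v\|^2+\Phi(u)$ and $\omega=\gamma_0/(2\mu)$, there is a continuous adapted process $\mathcal E=E+D$ such that $D\ge0$, $D(0)=0$, and
$$d\mathcal E=\Big[-\omega D-\langle\gamma(u)v,v\rangle+\langle f_0(u),v\rangle+\frac{\varepsilon}{2\mu}\|\sigma(u)\|^2\Big]dt+\sqrt\varepsilon\langle v,\sigma(u)dW\rangle. \tag{3}$$

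For $D=0$, (3) is the usual energy identity. The unique solutions constructed in [7] satisfy it. Indeed, they have $f(u)\in C([0,T];H)$, so one can apply Itô's formula to finitely many Dirichlet modes, pass to the limit, and add the chain rule for $\int F(x,u)$. The defect $D$ allows us to cover energy-supercritical $p$, where we neither claim nor need uniqueness.

**Proposition 1.** Under (H1)–(H3), energy solutions exist for all $\varepsilon,\mu>0$.

For $\varphi\in L^2(0,T;\ell^2)$, consider the skeleton equation
$$\gamma(u)u'+A(u)=f_0(u)+\sigma(u)\varphi,\qquad u(0)=u_0. \tag{4}$$
We will show that it has a unique solution $u^\varphi\in H^1(0,T;H)\cap L^\infty(0,T;V)$, and that $u^\varphi\in C([0,T];V)$. As in [7], set
$$I(u)=\inf\Big\{\tfrac12\int_0^T|\varphi|^2dt:\ u=u^\varphi\Big\}.$$

We use two path spaces. The first is
$$\mathcal X_{s,m}=C([0,T];H^s\cap L^m)\cap L^2(0,T;H^1).$$
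The second, $\mathcal X_V$, is the space of weakly continuous $V$-valued paths with the norm $\sup_t\|u(t)\|_V$. In this nonseparable space, upper bounds refer to outer probability and lower bounds to inner probability.

**Theorem.** Assume (H1)–(H3). Let $\varepsilon_n,\mu_n\in(0,1]$ tend to zero, and let $u_n$ be any energy solution with these parameters.

**(a)** For all $0\le s<1$ and $1\le m<p$, the sequence $(u_n)$ satisfies the LDP in $\mathcal X_{s,m}$ with speed $1/\varepsilon_n$ and good rate function $I$.

**(b)** If $\sup_n\varepsilon_n\log(1/\mu_n)<\infty$, the same LDP holds in $\mathcal X_V$, and the level sets of $I$ are compact in $C([0,T];V)$. In particular, under the hypotheses of [7], the LDP holds in $C([0,T];H^1)$.

**(c)** Suppose $\sup_n\varepsilon_n\log(1/\mu_n)=\infty$. Take $\mathcal O=(0,\pi)$, $\gamma=1$, $f=0$ and $u_0=v_0=0$. There is an additive noise satisfying (H3) for which $\sup_t\|u_n(t)\|_{H^1}\to\infty$ in probability along a subsequence. Hence no LDP with a good rate function holds in $C([0,T];H^1)$.

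By Sobolev embedding, (a) contains the theorem of [7]. It removes the relation $\varepsilon=\mu$ and the restriction $d=1$, and it strengthens the topology. Part (b) reaches the regularity of the initial datum, and is new even for $\varepsilon=\mu$. Parts (b) and (c) identify $\mu\ge e^{-C/\varepsilon}$ as the exact range in which the energy-norm LDP holds for all admissible coefficients.

### Method

The Itô term in (3) has size $\varepsilon/\mu$, so the energy estimate of [7] is not uniform when $\mu\ll\varepsilon$. We compare $u$ with a running time average $y$, whose averaging scale $1/\lambda(t)$ shrinks as a chosen time approaches. A Lyapunov functional for $(u,v,y)$ replaces $\varepsilon/\mu$ by $\varepsilon\lambda(t)$, whose integral is only logarithmic in the final scale. For (b), we also subtract an Ornstein–Uhlenbeck velocity on a finite-dimensional space that is almost invariant under the friction.

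Several ingredients are borrowed. The primitive of $\gamma$ is used as in [6, 7]. The functional $\mathcal G$ below is a relative entropy, and the cross term added to it is classical for damped waves. Energy defects come from the theory of dissipative solutions in fluid mechanics. The almost invariant space is the one in the Weyl–von Neumann argument. The passage from local estimates to an LDP follows Azencott [1].

## 2. Preliminaries

We usually omit the index $n$. For events $B_n$, write
$$\pi(B_n)=\limsup_n\varepsilon_n\log\mathbb P(B_n).$$
For a continuous local martingale $N$ starting at zero and $\beta,x,\nu>0$, the exponential supermartingale gives
$$\mathbb P\big(\sup_t(N_t-\beta[N]_t)\ge x\big)\le e^{-2\beta x},\qquad \mathbb P(|N_t|\ge x,\ [N]_t\le\nu)\le2e^{-x^2/(2\nu)}. \tag{5}$$

Set $g(r)=\int_0^r\gamma$ and
$$\mathcal G(u,y)=\int_{\mathcal O}\int_{y(x)}^{u(x)}\gamma(r)(r-y(x))\,dr\,dx.$$
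Then $\frac{\gamma_0}2\|u-y\|^2\le\mathcal G(u,y)\le\frac{\gamma_1}2\|u-y\|^2$.

**Lemma 2.** Let $(u,v)$ be an adapted solution of (2) that is weakly continuous in $V\times H$. Let $y$ be adapted and weakly continuous in $V$, with $y'\in L^2_tH$ almost surely. Put $z=u-y$. Then
$$d\big(\mu\langle v,z\rangle\big)=\big[\mu\langle v,z'\rangle+\langle f_0(u)-A(u)-\gamma(u)v,z\rangle\big]dt+\sqrt\varepsilon\langle z,\sigma(u)dW\rangle, \tag{6}$$
and
$$
\begin{aligned}
d\big[\mathcal G(u,y)+\mu\langle v,z\rangle\big]={}&\big[\mu\langle v,z'\rangle-\langle g(u)-g(y),y'\rangle+\langle f_0(u)-A(u),z\rangle\big]dt\\&+\sqrt\varepsilon\langle z,\sigma(u)dW\rangle.
\end{aligned}\tag{7}
$$

*Proof.* Along a partition, write each increment of $\langle v,z\rangle$ as
$$\langle v(t_{i+1})-v(t_i),z(t_i)\rangle+\langle v(t_{i+1}),z(t_{i+1})-z(t_i)\rangle.$$
Insert (2) and refine the partition. The time integrals converge by weak continuity and dominated convergence. The stochastic integrals converge because $z$ is continuous in $H$. This proves (6). Adding $\frac d{dt}\mathcal G(u,y)=\langle\gamma(u)v,z\rangle-\langle g(u)-g(y),y'\rangle$ gives (7). ∎

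Let $\mathcal M_R$ be the set of $k\in H$ such that, for every integer $j\ge1$, some $k_j\in V$ satisfies
$$\Phi(k_j)+2^j\|k-k_j\|^2\le Rj.$$
This set contains $\{\Phi\le R\}$.

**Lemma 3.** (i) For $s<1$ and $m<p$, the set $\mathcal M_R$ is bounded in $H^s\cap L^m$. On $\mathcal M_R$ one has $\|k-k'\|_{H^s\cap L^m}\le C_R\|k-k'\|^\alpha$ for some $\alpha>0$.

(ii) If $k\in V$, $k_i\to k$ in $H$ and $\limsup\Phi(k_i)\le\Phi(k)$, then $k_i\to k$ in $V$.

*Proof.* (i) We have $\|k_j\|_V\le C_Rj$ and $\|k_{j+1}-k_j\|\le C_Rj2^{-j/2}$. By interpolation, $k=k_1+\sum_j(k_{j+1}-k_j)$ converges in $H^s\cap L^m$ with a uniform bound. Apply this with slightly larger exponents and interpolate again.

(ii) Both summands of $\Phi$ are lower semicontinuous in $H$, so each converges. Convergence of the first gives strong convergence in $H^1$. Convergence of the second gives $F(k_i)\to F(k)$ in $L^1$, by Scheffé's lemma. Thus $|k_i|^p$ is uniformly integrable, and $k_i\to k$ in $L^p$. ∎

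## 3. Bounds uniform in the mass

### 3.1. The Lyapunov functional

Let $K=4/\gamma_0$. Fix $\kappa\in(0,1/4]$, small enough in terms of $\gamma_0,\gamma_1$ for the inequalities below. Call a deterministic positive Lipschitz function $\lambda(t)$ *admissible* if
$$0\le\lambda'\le\kappa\lambda^2,\qquad \mu\lambda\le\kappa.$$
Define
$$a=K\mu\lambda,\qquad b=\frac{\lambda-a'}{1-a}.$$
We have $a\le K\kappa$ and $0\le a'\le K\kappa^2\lambda=\kappa^2a/\mu$. For small $\kappa$ it follows that
$$a\le\tfrac12,\qquad \lambda/2\le b\le2\lambda,\qquad a'\le\omega a. \tag{8}$$

We need three algebraic inequalities. For $u,k\in V$, convexity gives $\langle A(k),u-k\rangle\le\Phi(u)-\Phi(k)\le\langle A(u),u-k\rangle$. Since $(1-a)b+a'=\lambda$,
$$(1-a)b\langle A(k),u-k\rangle+a'(\Phi(u)-\Phi(k))-\lambda\langle A(u),u-k\rangle\le0. \tag{9}$$

Next, for $u,y,w\in H$, put $z=u-y$, $X=\sqrt{\mu\lambda}\,\|w\|$, $Z=\lambda\|z\|$, and
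$$
\begin{aligned}
\mathcal Q={}&\tfrac12a'\mu\|w\|^2-a\langle\gamma(u)w,w\rangle+\lambda'\big[\mathcal G(u,y)+\mu\langle w,z\rangle\big]\\
&+\lambda\big[\mu\langle w,w-bz\rangle-b\langle g(u)-g(y),z\rangle\big].
\end{aligned}
$$
Estimating term by term, with $a\gamma_0\|w\|^2=4X^2$, gives
$$\mathcal Q\le-\big(3-\tfrac12K\kappa^2\big)X^2-\tfrac12(\gamma_0-\kappa\gamma_1)Z^2+3\sqrt\kappa\,XZ\le-c(X^2+Z^2). \tag{10}$$
Finally, Young's inequality gives
$$\lambda\mu|\langle w,z\rangle|\le\tfrac14a\mu\|w\|^2+\tfrac14\gamma_0\lambda\|z\|^2. \tag{11}$$
We also note that $\|aw+\lambda z\|\le C(X+Z)$.

Given an energy solution, solve $y'=b(u-y)$, $y(0)=u_0$, in $V$. Put $z=u-y$ and
$$\mathcal L=(1-a)\Phi(y)+a\mathcal E+\lambda\big[\mathcal G(u,y)+\mu\langle v,z\rangle\big],\qquad \Xi=\mu\lambda\|v\|^2+\lambda^2\|z\|^2.$$
Then $\mathcal L(0)\le\Phi(u_0)+\|v_0\|^2$, and (11) gives
$$\mathcal L\ge\tfrac12\Phi(y)+\tfrac12a\mathcal E+\tfrac14\gamma_0\lambda\|z\|^2. \tag{12}$$

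By (3) and (7), the drift of $\mathcal L$ is the sum of the left side of (9) with $k=y$, the quantity $\mathcal Q$ with $w=v$, and
$$(a'-\omega a)D+\langle f_0(u),av+\lambda z\rangle+\tfrac12K\varepsilon\lambda\|\sigma(u)\|^2.$$
Its martingale part is $dN=\sqrt\varepsilon\langle av+\lambda z,\sigma(u)dW\rangle$. Hence
$$
\begin{aligned}
d\mathcal L&\le\big[-c\,\Xi+C(1+\|u\|^2)(1+\varepsilon\lambda)\big]dt+dN,\\
d[N]&\le C\varepsilon(1+\|u\|^2)\,\Xi\,dt,
\end{aligned}\tag{13}
$$
with constants independent of $\varepsilon$, $\mu$ and $\lambda$.

### 3.2. Exponential estimates

By the Rellich and Arzelà–Ascoli theorems and lower semicontinuity, the set
$$\mathcal K_R=\Big\{k:\ k(0)=u_0,\ \ \sup_t\Phi(k(t))+\int_0^T\|k'\|^2dt\le R\Big\}$$
is compact in $C([0,T];H)$.

**Proposition 4.** For every $M>0$ there are $R<\infty$, numbers $\nu_n\to0$, and events $\Omega_n$ with $\pi(\Omega_n^c)\le-M$, on which
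$$\operatorname{dist}_{C([0,T];H)}(u,\mathcal K_R)+\mu\sup_t\mathcal E(t)+\mu\int_0^T\|v\|^2dt\le\nu_n \tag{14}$$
and $u(t)\in\mathcal M_R$ for all $t\in[0,T]$.

*Proof. Step 1: a constant scale.* Take $\lambda=(\varepsilon+\mu)^{-1/2}$. For large $n$ this is admissible, $\lambda\ge1$, and $\varepsilon\lambda\le1$. By (12) and Poincaré's inequality, $\|u\|^2\le C\mathcal L$. Itô's formula and (13) give
$$d\log(1+\mathcal L)\le\Big(C-\frac{c\,\Xi}{1+\mathcal L}\Big)dt+d\bar N,\qquad d[\bar N]\le\frac{C\varepsilon\,\Xi}{1+\mathcal L}dt.$$
Apply (5) with $\beta$ a small multiple of $1/\varepsilon$. Outside an event of probability $e^{-M/\varepsilon}$, both $\sup\log(1+\mathcal L)$ and $\int_0^T\Xi/(1+\mathcal L)$ are at most $C(1+M)$. Hence
$$\sup_t\mathcal L+\int_0^T\Xi\,dt\le R_1(M).$$
Since $\|y'\|\le2\lambda\|z\|$ and $\lambda\to\infty$, (12) yields $y\in\mathcal K_R$ and (14). It also yields $\sup_t\|u\|<R_2(M)$.

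*Step 2: shrinking scales.* For $t_0\in[0,T]$ and $\tau\ge\mu/\kappa$, define
$$\lambda(t)=\frac1{\tau+\kappa(t_0-t)_+}. \tag{15}$$
This function is admissible, and
$$\int_0^{t_0+\tau}\lambda\,dt\le1+\kappa^{-1}\log(1+T/\tau). \tag{16}$$

For $j\ge1$, take $\tau=\tau_j=\max(2^{-j},\mu/\kappa)$ and $t_0\in\tau_j\mathbb N_0\cap[0,T]$. Stop when $\|u\|$ reaches $R_2$. By (13), (16) and (5), there are $c_1,C_1>0$, depending on $R_2$, such that outside an event of probability $e^{-c_1x/\varepsilon}$,
$$\mathcal L(t)\le C_1(1+\varepsilon j)+x$$
for all $t\le(t_0+\tau_j)\wedge T$ up to the stopping time. Choose $x=(M+2\varepsilon j)/c_1$. The exceptional probabilities, summed over $j$ and $t_0$, total at most
$$\sum_{j\ge1}(T2^j+1)e^{-2j}e^{-M/\varepsilon}\le Ce^{-M/\varepsilon}.$$

On $[t_0,t_0+\tau_j]$ we have $\lambda=1/\tau_j$. If $\tau_j=2^{-j}$, then (12) gives $\Phi(y)+2^j\|u-y\|^2\le C\mathcal L$. If $\tau_j=\mu/\kappa$, then $a=K\kappa$, and (12) gives $\Phi(u)\le C\mathcal L$. So $k_j=y(t)$ or $k_j=u(t)$ meets the definition of $\mathcal M_R$, after enlarging $R$. Intersecting with the event of Step 1 completes the proof. ∎

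## 4. Comparison with the skeleton equation

Let $\mathcal W=C([0,T];\mathbb R)^{\mathbb N}$ with the product topology, and let $W^\varphi=\int_0^\cdot\varphi\,dt$. By the Schilder and Dawson–Gärtner theorems [9, Theorems 5.2.3 and 4.6.1], $\sqrt\varepsilon W$ satisfies the LDP in $\mathcal W$. Its good rate function is $J(W^\varphi)=\frac12\int_0^T|\varphi|^2dt$, with $J=\infty$ elsewhere.

Call a sequence of events $B_n$ *negligible near $\varphi$* if, for every $M$, there is an open set $U\ni W^\varphi$ with
$$\pi\big(B_n\cap\{\sqrt{\varepsilon_n}W\in U\}\big)\le-M.$$

**Proposition 5.** For every $\varphi\in L^2(0,T;\ell^2)$, equation (4) has a unique solution $u^\varphi$, and $u^\varphi\in C([0,T];V)$. For every $\eta>0$, the events $\{\|u_n-u^\varphi\|_{\mathcal X_{s,m}}>\eta\}$ are negligible near $\varphi$.

*Proof. Step 1: uniqueness.* Let $u^1,u^2$ be solutions. Test the difference of their equations with the truncation of $i(u^1-u^2)$ to $[-1,1]$, where $i\in\mathbb N$. The contribution of $A(u^1)-A(u^2)$ is nonnegative. Since $u^1-u^2$ and $g(u^1)-g(u^2)$ have the same sign, letting $i\to\infty$ gives
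$$\frac d{dt}\|g(u^1)-g(u^2)\|_{L^1}\le\frac L{\gamma_0}(1+|\varphi|)\,\|g(u^1)-g(u^2)\|_{L^1}.$$
Gronwall's lemma gives $u^1=u^2$.

*Step 2: excluding paths that do not solve (4).* Fix $M$, and take $R,\Omega_n$ from Proposition 4. Suppose $k\in\mathcal K_R$ does not solve (4). Then there are $t\le T$ and $\psi\in C_c^\infty$ such that the functional
$$\Theta(k)=\langle g(k(t))-g(u_0),\psi\rangle-\int_0^t\big(\langle k,\Delta\psi\rangle+\langle f(k),\psi\rangle\big)$$
satisfies
$$5\zeta:=\Big|\Theta(k)-\int_0^t\sigma(k)^*\psi\cdot\varphi\Big|>0.$$
On the other hand, (2) gives
$$\Theta(u)+\mu\langle v(t)-v_0,\psi\rangle=\sqrt\varepsilon\int_0^t\sigma(u)^*\psi\cdot dW.$$

For $\delta>0$, choose a deterministic step function $\chi$, with finitely many nonzero coordinates, uniformly within $\delta$ of $\sigma(k)^*\psi\in C([0,T];\ell^2)$. The integral $\sqrt\varepsilon\int_0^t\chi\cdot dW$ is a continuous function of $\sqrt\varepsilon W\in\mathcal W$. It is therefore within $\zeta$ of $\int_0^t\chi\cdot\varphi$ whenever $\sqrt\varepsilon W$ lies in a suitable open set $U_k\ni W^\varphi$.

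Consider the event
$$B_n^k=\Omega_n\cap\{\sup\|u-k\|\le\delta\}\cap\{\sqrt\varepsilon W\in U_k\}.$$
For small $\delta$ and large $n$, each of
$$|\Theta(u)-\Theta(k)|,\qquad \mu|\langle v(t)-v_0,\psi\rangle|,\qquad\Big|\int_0^t(\chi-\sigma(k)^*\psi)\cdot\varphi\Big|$$
is at most $\zeta$ on $B_n^k$. For the first, use Lemma 3(i) and the Hölder bound $\|f(u)-f(k)\|_{L^1}\le C_R\|u-k\|_{L^{p-1}}$. For the second, use (14) and $\mu^2\|v\|^2\le2\mu\mathcal E$.

Thus, on $B_n^k$,
$$\Big|\sqrt\varepsilon\int_0^t(\sigma(u)^*\psi-\chi)\cdot dW\Big|\ge\zeta,$$
while the quadratic variation of this integral is at most $C_\psi\varepsilon\delta^2$. By (5), we can choose $\delta=\delta_k$ so that $\pi(B_n^k)\le-M$.

*Step 3: existence and the estimate in $C([0,T];H)$.* Suppose (4) has no solution. Cover $\mathcal K_R$ by finitely many open balls with centres $k$ and radii $\delta_k/2$, and let $U$ be the intersection of the corresponding $U_k$. By (14), $\pi(\sqrt\varepsilon W\in U)\le-M$. For $M>J(W^\varphi)$ this contradicts Schilder's lower bound. Hence $\bar u:=u^\varphi$ exists.

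Apply the same covering argument to the compact set $\{k\in\mathcal K_R:\sup\|k-\bar u\|\ge\delta/2\}$. It shows that
$$\{\sup_t\|u_n-\bar u\|>\delta\}\ \text{ is negligible near }\varphi\text{ for every }\delta>0. \tag{17}$$

Equation (4) gives $A(\bar u)\in L^2(0,T;H)$. Extend $\Phi$ by $+\infty$ outside $V$, so that it is convex and lower semicontinuous on $H$. The chain rule [2, Lemme 3.3] states that such a functional is absolutely continuous along any $H^1(0,T;H)$ path admitting a subgradient in $L^2(0,T;H)$. So $\Phi(\bar u)$ is continuous, and Lemma 3(ii) gives $\bar u\in C([0,T];V)$.

*Step 4: the stronger norms.* Work on $\Omega_n\cap\{\sup\|u-\bar u\|\le\delta\}$, with $\delta\le1$ and $R\ge\sup\Phi(\bar u)$. By Lemma 3(i), $z=u-\bar u$ has norm at most $C_R\delta^\alpha$ in $C([0,T];H^s\cap L^m)$.

Apply (7) with $y=\bar u$. Using (14) and $\bar u',A(\bar u)\in L^2(0,T;H)$, we obtain
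$$\int_0^T\|\nabla z\|^2\le\int_0^T\langle A(u)-A(\bar u),z\rangle\le C\delta+o(1)+\sqrt\varepsilon\int_0^T\langle z,\sigma(u)dW\rangle,$$
where $o(1)$ is deterministic. On our event the last term has quadratic variation at most $C\varepsilon\delta^2$. Choose $\delta$ small and apply (5) and (17). ∎

## 5. The energy norm

**Proposition 6.** Suppose $\Lambda:=\sup_n\varepsilon_n\log(1/\mu_n)<\infty$. For every $\varphi$ and $\eta>0$, the events $\{\sup_t\|u_n-u^\varphi\|_V>2\eta\}$ are negligible near $\varphi$.

*Proof.* Put $\bar u=u^\varphi$. Fix $M$, and take $R,\Omega_n$ from Proposition 4. For $t_*\in[0,T]$, put
$$\bar y=\bar u(t_*),\qquad \mathcal T_h=[t_*-h,t_*+h]\cap[0,T].$$
We show that for all small $h>0$ there is $\delta>0$ with
$$\pi\Big(\Omega_n\cap\{\sup_t\|u-\bar u\|\le\delta\}\cap\{\sup_{\mathcal T_h}\|u-\bar y\|_V>\eta\}\Big)\le-M. \tag{18}$$
Since $\bar u\in C([0,T];V)$, a finite covering of $[0,T]$ and (17) then prove the proposition.

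We use a small parameter $\theta\in(0,1)$. Constants $c,C$ depend only on the data and on $\bar u$. Constants $C_*$ may also depend on $\theta$, $R$ and the projection chosen in Step 1. No constant depends on $h$, $\delta$, $n$ or the time $t_0$ below.

*Step 1: an almost invariant space.* We claim that there are $\rho\in(0,1)$ and an orthogonal projection $\Pi$ onto a finite-dimensional space $H_\Pi\subset C_c^\infty$ such that $\Gamma=\Pi\gamma(\bar y)\Pi$ and $S=\Pi\sigma(\bar y)$ satisfy
$$\|\gamma(k)\Pi-\Gamma\|_{\rm op}\le\theta^2,\qquad\|\sigma(k)-S\|^2\le\theta\qquad\text{whenever }\|k-\bar y\|\le\rho. \tag{19}$$

Approximate $\gamma(\bar y)$ uniformly by a simple function $\sum_ic_i1_{E_i}$, where the $E_i$ partition $\mathcal O$. Project onto the span of the functions $1_{E_i}\sigma_j(\bar y)$ with $j\le j_0$. This span is invariant under multiplication by the simple function. Hence $\|(1-\Pi)\gamma(\bar y)\Pi\|_{\rm op}$ and $\|(1-\Pi)\sigma(\bar y)\|$ can be made arbitrarily small. Approximating a basis by test functions changes $\Pi$ arbitrarily little in operator norm. Finally, $k\mapsto\gamma(k)\Pi$ is continuous from $H$ to the operator norm, by bounded convergence and finite rank, and $\sigma$ is Lipschitz. This proves (19).

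Taking adjoints gives $\|\Pi\gamma(k)-\Gamma\|_{\rm op}\le\theta^2$ as well. The inverse $\Gamma^{-1}$ on $H_\Pi$ has norm at most $1/\gamma_0$.

*Step 2: the corrected functional.* If $t_*=0$, put $t_1=0$. Otherwise take $h<t_*/2$ and put $t_1=t_*-2h$. Let $\tau=\mu/\kappa$, fix $t_0\in\mathcal T_h$, and put $t_2=\min(t_0+\tau,\max\mathcal T_h)$. Use $\lambda$ from (15) on $[t_1,t_2]$. For large $n$ we have $\lambda\ge1/h$ there.

Define $q\in H_\Pi$ and $y\in V$ by
$$\mu\,dq=-\Gamma q\,dt+\sqrt\varepsilon\,S\,dW,\qquad y'=b(u-y)+q,\qquad q(t_1)=0,\quad y(t_1)=\bar y.$$
Set
$$z=u-y,\quad w=v-q,\quad \hat y=y+\mu\Gamma^{-1}q,\quad r=\Gamma^{-1}\big[\Gamma z-\Pi(g(u)-g(y))\big].$$
Then $z'=w-bz$ and $d\hat y=bz\,dt+\sqrt\varepsilon\,\Gamma^{-1}S\,dW$. Define
$$
\begin{aligned}
\tilde{\mathcal E}&=\Phi(u)+D+\tfrac\mu2\|w\|^2=\mathcal E-\mu\langle v,q\rangle+\tfrac\mu2\|q\|^2,\\
\mathcal B&=\mathcal G(u,y)+\mu\langle w,z\rangle+\mu\langle q,r\rangle
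=\mathcal G(u,y)+\mu\langle v,z\rangle-\mu\langle\Gamma^{-1}q,g(u)-g(y)\rangle,\\
\tilde{\mathcal L}&=(1-a)\Phi(\hat y)+a\big[\tilde{\mathcal E}+\tfrac{\theta\mu}2\|q\|^2\big]+\lambda\mathcal B.
\end{aligned}
$$

Choose $R'>\sup_{k\in\mathcal M_R}\|k\|_{L^{p-1}}$. Let $\vartheta$ be the first time $t\ge t_1$ at which one of the following holds:
$$\|u-\bar y\|\ge\rho/2,\qquad\|z\|\ge\rho/2,\qquad\|u\|_{L^{p-1}}\ge R',\qquad\tilde{\mathcal L}\ge\Phi(\bar y)+1.$$
All four processes are continuous. The estimates in the rest of Step 2 and in Step 3 hold on $[t_1,\vartheta\wedge t_2]$ when $\vartheta>t_1$.

We have $g(u)-g(y)=\int_0^1\gamma(y+\xi z)z\,d\xi$ and
$$\Gamma r'=(\Gamma-\Pi\gamma(u))v-(\Gamma-\Pi\gamma(y))y'.$$
Therefore (19) gives
$$\|r\|\le C\theta^2\|z\|,\qquad\|r'\|\le C\theta^2(\|w\|+\|q\|+\lambda\|z\|). \tag{20}$$
For small $\theta$, (11), (20) and Young's inequality yield
$$\tilde{\mathcal L}\ge(1-a)\Phi(\hat y)+a\Phi(u)+\tfrac14a\theta\mu\|q\|^2+\tfrac18\gamma_0\lambda\|z\|^2. \tag{21}$$
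In particular $\|\hat y\|_V\le C$. Since $H_\Pi\subset C_c^\infty$ and $u$ is bounded in $H\cap L^{p-1}$,
$$|\langle A(u),e\rangle|+|\langle A(\hat y),e\rangle|\le C_*\|e\|\qquad(e\in H_\Pi). \tag{22}$$

*Step 3: the differential of $\tilde{\mathcal L}$.* From (3), (7) and the finite-dimensional Itô formula,
$$
\begin{aligned}
d\tilde{\mathcal E}={}&\Big[-\omega D-\langle\gamma(u)w,w\rangle-\langle(\gamma(u)\Pi-\Gamma)q,w\rangle+\langle A(u),q\rangle+\langle f_0(u),w\rangle\\
&\quad+\tfrac\varepsilon{2\mu}\|\sigma(u)-S\|^2\Big]dt+\sqrt\varepsilon\langle w,(\sigma(u)-S)dW\rangle,\\[2pt]
d\big(\tfrac\mu2\|q\|^2\big)={}&\big[-\langle\Gamma q,q\rangle+\tfrac\varepsilon{2\mu}\|S\|^2\big]dt+\sqrt\varepsilon\langle q,S\,dW\rangle,\\[2pt]
d\mathcal B={}&\big[\mu\langle w,w-bz\rangle-b\langle g(u)-g(y),z\rangle+\mu\langle q,r'\rangle+\langle f_0(u)-A(u),z\rangle\big]dt\\
&+\sqrt\varepsilon\langle z,(\sigma(u)-S)dW\rangle+\sqrt\varepsilon\langle r,S\,dW\rangle.
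\end{aligned}
$$
In the last identity, the term $-\langle g(u)-g(y),q\rangle$ from (7) is cancelled exactly by the corrector $-\mu\langle\Gamma^{-1}q,g(u)-g(y)\rangle$.

We also have
$$d\Phi(\hat y)\le\big[b\langle A(\hat y),z\rangle+C_*\varepsilon\big]dt+\sqrt\varepsilon\langle A(\hat y),\Gamma^{-1}S\,dW\rangle.$$
To see this, sum along partitions the inequality $0\le\Phi(k')-\Phi(k)-\langle A(k),k'-k\rangle\le C\|k'-k\|_V^2$, valid on bounded subsets of $V$. The process $\hat y$ is a Lipschitz path in $V$ plus $\sqrt\varepsilon$ times a Brownian motion in $H_\Pi$. In the limit, its squared increments contribute at most $C_*\varepsilon\,dt$.

Put
$$X=\sqrt{\mu\lambda}\,\|w\|,\quad Y=\sqrt{\mu\lambda}\,\|q\|,\quad Z=\lambda\|z\|,\quad\tilde\Xi=X^2+Z^2+\theta Y^2.$$
The drift of $\tilde{\mathcal L}$ consists of the following six groups.

1. By (8) and (10), $\mathcal Q+(a'-\omega a)D\le-c(X^2+Z^2)$.
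2. By (9) with $k=\hat y$, the relation $z=u-\hat y+\mu\Gamma^{-1}q$, and (22),
$$(1-a)b\langle A(\hat y),z\rangle+a'(\Phi(u)-\Phi(\hat y))-\lambda\langle A(u),z\rangle+a\langle A(u),q\rangle\le C_*\mu\lambda\|q\|\le C_*Y.$$
3. The damping of $q$ gives $\theta\big[\frac12a'\mu\|q\|^2-a\langle\Gamma q,q\rangle\big]\le-3\theta Y^2$.
4. By (19) and (20),
$$-a\langle(\gamma(u)\Pi-\Gamma)q,w\rangle+\lambda\mu\langle q,r'\rangle+\lambda'\mu\langle q,r\rangle\le C\theta^2Y(X+Y+Z).$$
5. The forcing gives $\langle f_0(u),aw+\lambda z\rangle\le C(X+Z)$.
6. The Itô corrections total at most
$$\tfrac12K\varepsilon\lambda\big(\|\sigma(u)-S\|^2+\theta\|S\|^2\big)+C_*\varepsilon\le C\theta\varepsilon\lambda+C_*.$$

The martingale part is
$$dN=\sqrt\varepsilon\Big[\langle aw+\lambda z,(\sigma(u)-S)dW\rangle+\langle\theta aq+\lambda r,S\,dW\rangle+(1-a)\langle A(\hat y),\Gamma^{-1}S\,dW\rangle\Big].$$
For small $\theta$ we conclude that
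$$d\tilde{\mathcal L}\le\big[-c\,\tilde\Xi+C\theta\varepsilon\lambda+C_*\big]dt+dN,\qquad d[N]\le\varepsilon\big(C\theta\,\tilde\Xi+C_*\big)dt. \tag{23}$$
Compared with (13), both the term $\varepsilon\lambda$ and the unbounded part of $d[N]$ have gained a factor $\theta$.

By (16), $\varepsilon\int_{t_1}^{t_2}\lambda\le C(1+\Lambda)$. Apply (5) with $\beta=c/(C\theta\varepsilon)$. Outside an event of probability $e^{-cx/(\theta\varepsilon)}$,
$$\tilde{\mathcal L}(t)\le\tilde{\mathcal L}(t_1)+x+C\theta(1+\Lambda)+C_*h\qquad(t_1\le t\le\vartheta\wedge t_2). \tag{24}$$

*Step 4: choice of parameters.* Let $a_*=K\kappa$. By lower semicontinuity of $\Phi$ and Lemma 3(ii), there is $\eta_1\in(0,1)$ such that
$$
\left.\begin{aligned}&\|k-\bar y\|\le\eta_1,\quad\|k'-\bar y\|\le\eta_1,\\&a_*\Phi(k)+(1-a_*)\Phi(k')\le\Phi(\bar y)+\eta_1\end{aligned}\right\}\ \Longrightarrow\ \|k-\bar y\|_V\le\eta. \tag{25}
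$$
Take $x=\eta_1/4$. Choose $\theta$ so small that $C\theta(1+\Lambda)\le\eta_1/4$ and $cx/\theta\ge M+\Lambda$. Then fix $\Pi$ and $\rho\le\eta_1/2$ as in Step 1.

At most $C/\mu\le Ce^{\Lambda/\varepsilon}$ intervals $[t_0,t_2]$ cover $\mathcal T_h$. So (24) holds for all of them outside an event of probability $Ce^{-M/\varepsilon}$. We work off this event and on $\Omega_n\cap\{\sup\|u-\bar u\|\le\delta\}$.

If $t_*=0$, then $\tilde{\mathcal L}(t_1)\le\Phi(\bar y)+\mu\|v_0\|^2$. If $t_*>0$, then $\lambda(t_1)\le1/(\kappa h)$ and
$$\|z(t_1)\|^2\le2\delta^2+4h\int_{t_*-2h}^{t_*}\|\bar u'\|^2.$$
In that case (14) gives
$$
\begin{aligned}
\tilde{\mathcal L}(t_1)&\le\Phi(\bar y)+C\lambda(t_1)\big(\mu\mathcal E(t_1)+\|z(t_1)\|^2\big)\\
&\le\Phi(\bar y)+\frac Ch(\nu_n+\delta^2)+C\int_{t_*-2h}^{t_*}\|\bar u'\|^2.
\end{aligned}
$$
Take $h$ small, then $\delta$ small, then $n$ large. In both cases we obtain
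$$\tilde{\mathcal L}(t_1)\le\Phi(\bar y)+\eta_1/4,\qquad C_*h\le\eta_1/4,\qquad\sup_{[t_1,t_2]}\|u-\bar y\|<\rho/2.$$
Thus $\vartheta>t_1$, and (24) gives $\tilde{\mathcal L}\le\Phi(\bar y)+\eta_1$ up to $\vartheta\wedge t_2$. By (21) and $\lambda\ge1/h$, we also have $\|z\|^2\le Ch<\rho^2/4$ there, for small $h$. None of the four stopping conditions can therefore occur by time $t_2$.

On $[t_0,t_2]$ we have $a=a_*$. Then (21) gives $\mu\|q\|\le C_*\sqrt\mu$, so $\|\hat y-\bar y\|\le\eta_1$ for large $n$. By (21) again, (25) applies with $k=u(t)$ and $k'=\hat y(t)$. Hence $\|u(t)-\bar y\|_V\le\eta$ throughout $\mathcal T_h$, which proves (18). ∎

## 6. Proof of the Theorem

### Parts (a) and (b)

Let $\mathcal X$ be $\mathcal X_{s,m}$ or $\mathcal X_V$, respectively. By Propositions 5 and 6, the events $\{\|u_n-u^\varphi\|_{\mathcal X}>\eta\}$ are negligible near $\varphi$, for all $\varphi$ and $\eta>0$.

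*Goodness of $I$.* Fix $\ell<\infty$, $\eta>0$, and $\varphi$ with $J(W^\varphi)\le\ell$. Let $U$ be the neighbourhood given by negligibility for $M=\ell+1$. If $W^{\varphi'}\in U\cap\{J\le\ell\}$, choose $U'$ in the same way for $\varphi'$. Schilder's theorem gives
$$\liminf_n\varepsilon_n\log\mathbb P(\sqrt{\varepsilon_n}W\in U\cap U')\ge-\ell.$$
So for large $n$ there is an outcome at which $u_n$ is within $\eta$ of both $u^\varphi$ and $u^{\varphi'}$. Hence $\|u^\varphi-u^{\varphi'}\|_{\mathcal X}\le2\eta$.

The map $W^\varphi\mapsto u^\varphi$ is thus continuous on each compact set $\{J\le\ell\}$. It follows that the infimum defining $I$ is attained when finite, and that $\{I\le\ell\}$ is the compact image of $\{J\le\ell\}$.

*Lower bound.* Let $G$ be an open set containing the closed $\eta$-ball about $u^\varphi$. Choose $U$ for some $M>J(W^\varphi)$. Then
$$\mathbb P(u_n\in G)\ge\mathbb P(\sqrt\varepsilon W\in U)-\mathbb P(\sqrt\varepsilon W\in U,\ \|u_n-u^\varphi\|_{\mathcal X}>\eta).$$
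Therefore $\liminf\varepsilon_n\log\mathbb P(u_n\in G)\ge-J(W^\varphi)$.

*Upper bound.* Let $\mathcal C$ be closed and $0\le\ell<\inf_{\mathcal C}I$. Whenever $J(W^\varphi)\le\ell$, the path $u^\varphi$ has positive distance from $\mathcal C$, so $\{u_n\in\mathcal C\}$ is negligible near $\varphi$. Cover $\{J\le\ell\}$ by finitely many of the resulting neighbourhoods for $M=\ell$, and call their union $U$. Then
$$\pi(u_n\in\mathcal C,\ \sqrt\varepsilon W\in U)\le-\ell,\qquad\pi(\sqrt\varepsilon W\notin U)\le-\ell.$$
Hence $\pi(u_n\in\mathcal C)\le-\ell$. This proves the LDP in both cases.

Under the hypotheses of [7], $V=H^1$ and the paths are strongly continuous. The LDP in (b) then restricts to the closed subspace $C([0,T];H^1)$.

### Part (c)

Choose a subsequence $n_j$ such that $\varepsilon_{n_j}\log(1/\mu_{n_j})\ge j^4$ and the integers $k_j=\lceil\mu_{n_j}^{-1/2}\rceil$ are strictly increasing. Let $e_k(x)=\sqrt{2/\pi}\sin kx$ and $\sigma_j=j^{-1}e_{k_j}$. Then (H3) holds.

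Take $n=n_j$. Testing (2) with $e_{k_j}$ and rescaling time gives
$$\langle u(t),e_{k_j}\rangle=j^{-1}\sqrt{\varepsilon\mu}\;\xi(t/\mu),\qquad \xi''+\xi'+\nu\xi=\dot B,$$
where $B$ is a Brownian motion and $\nu=\mu k_j^2\in[1,4]$. In particular $\|\nabla u(t)\|\ge j^{-1}\sqrt\varepsilon\,|\xi(t/\mu)|$.

Conditionally on the past up to time $i-1$, the variable $\xi(i)$ is Gaussian with variance at least $s_0^2>0$, uniformly in $\nu\in[1,4]$. Let $N=\lfloor T/\mu\rfloor$, and let $G_0$ be standard normal. Successive conditioning gives, for large $N$,
$$\mathbb P\Big(\max_{i\le N}|\xi(i)|\le s_0\sqrt{\log N}\Big)\le\mathbb P\big(|G_0|\le\sqrt{\log N}\big)^N\le(1-N^{-2/3})^N\to0.$$
Thus $\sup_t\|\nabla u_{n_j}(t)\|\ge s_0j/2$ with probability tending to one. An LDP with a good rate function would force the probability of lying outside some fixed ball to tend to zero, so no such LDP holds. ∎

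## 7. Existence of energy solutions

We prove Proposition 1. This section uses only Lemma 2, and $\varepsilon,\mu$ are fixed.

*Approximation.* Choose an orthonormal basis $(e_j)\subset C_c^\infty$ of $H$ whose span is dense in $V$. Let $P_i$ project onto its first $i$ elements. Let $(u_i,v_i)$ solve the Galerkin system for (2), with $u_i(0)\to u_0$ in $V$ and $v_i(0)=P_iv_0$. In the variables $(u_i,\mu v_i+P_ig(u_i))$ this system has locally Lipschitz coefficients.

Its energy $E_i$ satisfies (3) with $D=0$ and with $P_i\sigma$ in place of $\sigma$. Therefore $\log(1+E_i)$ has drift bounded above and bounded diffusion coefficient, uniformly in $i$. So there is no explosion, and the variables $\sup_tE_i$ are tight.

By the Arzelà–Ascoli theorem and the equations for the coordinates, the laws of
$$\big(u_i,\ (\langle v_i,e_j\rangle)_j,\ W,\ \sup_tE_i\big)$$
are tight in $C([0,T];H)\times\mathcal W\times\mathcal W\times\mathbb R$. By Skorokhod's theorem, we may assume almost sure convergence along a subsequence. Then, almost surely, the energies are bounded, $u_i\to u$ in $C([0,T];H)$, and $(u_i(t),v_i(t))\rightharpoonup(u(t),v(t))$ in $V\times H$ for every $t$. The limit is weakly continuous, and $F'(u_i(t))\rightharpoonup F'(u(t))$ in $L^{p/(p-1)}$. The limiting $W$ is a sequence of independent Brownian motions for the filtration generated by $(u,v,W)$.

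By [8, Lemma 2.1], if the driving Wiener processes converge uniformly and the integrands converge in $L^2(0,T)$, both in probability, then the stochastic integrals converge in probability in $L^2(0,T)$. This gives (2).

The same lemma applies to the integrands $\sigma(u_i)^*(v_i+\omega u_i)$. Indeed, $\sigma(u_i)\to\sigma(u)$ in Hilbert–Schmidt norm and $\sigma(u)^*$ is compact, so these integrands converge strongly in $\ell^2$, for every $t$ and boundedly.

*The energy inequality.* Let $\mathcal H=E+\omega\mu\langle u,v\rangle$. The Galerkin solutions satisfy, with their indices omitted,
$$e^{\omega t}\mathcal H(t)+\int_0^te^{\omega t'}\mathcal P\,dt'=\mathcal H(0)+\int_0^te^{\omega t'}\big[\mathcal R\,dt'+\sqrt\varepsilon\langle v+\omega u,\sigma(u)dW\rangle\big], \tag{26}$$
where
$$
\begin{aligned}
\mathcal P&=\langle(\gamma(u)-\tfrac34\gamma_0)v,v\rangle+\tfrac\omega2\|\nabla u\|^2+\omega\int_{\mathcal O}\big(uF'(u)-F(u)\big)dx,\\
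\mathcal R&=\langle f_0(u),v+\omega u\rangle-\omega\langle\gamma(u)v,u\rangle+\omega^2\mu\langle u,v\rangle+\tfrac\varepsilon{2\mu}\|P_i\sigma(u)\|^2.
\end{aligned}
$$
The three terms of $\mathcal P$ are nonnegative, the last by convexity. They and $E$ are lower semicontinuous under the convergence above, and all other terms converge.

Hence the limit satisfies (26) with "$\le$" and with $P_i$ removed. This holds first for almost every $t$, and then for every $t$ because $t\mapsto E(t)$ is lower semicontinuous. Subtract the identity for $e^{\omega t}\omega\mu\langle u,v\rangle$ given by (6) with $y=0$. We obtain
$$e^{\omega t}E(t)\le E(0)+\int_0^te^{\omega t'}\big[\omega E\,dt'+d\mathcal Y\big],$$
where $d\mathcal Y$ is the right side of (3) with $D=0$. Define $e^{\omega t}\mathcal E(t)$ to be the right side of this inequality. Then $D=\mathcal E-E\ge0$, $D(0)=0$, and $d\mathcal E=-\omega D\,dt+d\mathcal Y$. This is (3). ∎
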